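# Inclusive Nucleon Emission in Neutral-Current Neutrino–Nucleus Scattering without a Cascade Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the inclusive $(\nu,\nu N)$ and $(\bar\nu,\bar\nu N)$ reactions in nuclei and eliminate the rescattering of the outgoing nucleons in favor of measurable electron cross sections. For an isoscalar target, charge symmetry fixes the proton-minus-neutron yield, averaged over $\nu$ and $\bar\nu$, to be $-2\sin^2\theta_W(1-2\sin^2\theta_W)\simeq-1/4$ times the weighted electron yield, plus terms linear in the strange currents. This holds to all orders in the strong interaction. For every model made of a single-nucleon vertex and an arbitrary cascade, we also express the separate proton and neutron spectra, and the coefficient of the strange axial form factor, through electron data, with error bounds that do not depend on the cascade. For Fermi-sea momenta and representative quasi-elastic kinematics at 0.5–1 GeV, the bounds are about 1–2% on the neutrino spectra and 0.3–3% *of* $g_A^s$. Weaker bounds are obtained for $N\neq Z$ and in the presence of RPA correlations.

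## I. INTRODUCTION

A neutral-current (NC) neutrino interaction is observed only through the hadronic final state. In the quasi-elastic (QE) region, the ratio of proton to neutron yields is sensitive to the strange axial charge $g_A^s$ of the nucleon [2]. Lattice QCD finds $g_A^s$ to be negative and of a few times $10^{-2}$ [3], so nuclear effects must be controlled accurately.

Nieves, Valverde and Vicente Vacas [1] pointed out that an optical potential is inadequate for this purpose, because it discards the nucleons that collide. They followed those nucleons with a Monte Carlo cascade and found that secondaries change both the spectra and the proton to neutron ratio. A primary vertex followed by a cascade remains the standard scheme, now with relativistic distorted waves at the vertex [4]. Its predictions depend on the cascade chosen [5], and determinations of $g_A^s$ inherit this dependence [6,7]. The KamLAND value $g_A^s=-0.14^{+0.25}_{-0.26}$, for instance, relies on models of rescattering, nuclear de-excitation and two-body currents [7].

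Several approaches reduce the need for such models. Isospin relations among neutral, charged and electromagnetic currents go back to Pais and Treiman and to Paschos and Wolfenstein [8]. Pion charge asymmetries were used to detect the isovector–isoscalar interference of the NC [9]. Model-independent relations for the strange currents are known for elastic scattering on spin-zero isoscalar nuclei [10] and for totally inclusive scattering [11]. In both, the large isovector–strange interference is absent. The stability of cross-section ratios has been tested with optical and Glauber distortions [12], which produce no secondaries, and the proton–neutron asymmetry has been calculated for the deuteron [13].

Electron data have also been used. The conserved vector current relates the vector parts of semi-inclusive weak and electromagnetic responses [14]. Superscaling predicts NC knockout from inclusive electron data [15], which do not resolve the secondaries. Electron events weighted by $Q^4$ serve to test event generators [16].

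In this work we combine isospin with $Q^4$ weighting and apply them to the nucleons that actually leave the nucleus. The cascade then need not be simulated at all. In Sect. II we derive an identity for the proton–neutron difference, Eq. (9). In Sect. III we show that an arbitrary cascade can be eliminated with a bounded error, Eq. (14). Sect. IV applies this to the spectra and to $g_A^s$, and Sect. V contains our conclusions. The nucleon tensor is worked out in the Appendix. The ingredients are standard, but to our knowledge the identity and the bounds are new.

The two parts of the paper have different ranges of validity. Sect. II assumes one-boson exchange, massless leptons, parity and charge symmetry, and no nuclear model. Sect. III assumes a single-nucleon vertex, but nothing about the collisions that follow it. We do not treat charged currents, and we analyze no data.

## II. NEUTRAL CURRENTS AND ELECTRON SCATTERING

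### A. General formalism: hadronic tensor for an observed final state

A lepton of momentum $k$ and energy $E$ scatters off an unpolarized nucleus of mass $M_i$ and momentum $P_i$. It leaves with momentum $k'$ and energy $E'$. We write $q=k-k'$ and $Q^2=-q^2$, and abbreviate $d^2\sigma/d\Omega'dE'$ as $d\sigma$.

Let $F(f)$ be a real function of the species and momenta in the hadronic final state $f$, invariant under reflection in any plane containing the beam. We denote by $\sigma[F]$ the cross section in which each event is counted with weight $F$. If $N_p$ is the number of protons in a bin of energy and polar angle, $\sigma[N_p]$ is the inclusive proton emission cross section in that bin, secondaries included. Multiplicity distributions are obtained in the same way.

For two currents $X$ and $Y$ we define

$$
W^{\mu\nu}_{XY}[F]=\frac{1}{2M_i}\overline{\sum_f}\,F(f)\,(2\pi)^3\delta^4(P_f-P_i-q)\,\langle f|X^\mu|i\rangle\langle f|Y^\nu|i\rangle^* ,\tag{1}
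$$

where the states are exact eigenstates of the strong interaction. With $x=\sin^2\theta_W$, the electromagnetic and neutral currents are $j_\gamma=V^3+V^0$ and $j_Z=V_Z-A_Z$, where

$$
V_Z=(1-2x)V^3-2xV^0-\tfrac12V^s,\qquad A_Z=A^3-\tfrac12A^s .\tag{2}
$$

Here $V^3$ and $A^3$ are the isovector currents, $V^0$ is the full isoscalar part of $j_\gamma$, and $V^s$ and $A^s$ are the strange currents. The cross sections are

$$
d\sigma^{\nu,\bar\nu}[F]=\frac{G^2}{4\pi^2}\frac{E'}{E}\,(\ell_{\mu\nu}\pm i\tilde\ell_{\mu\nu})W^{\mu\nu}_{ZZ}[F],\qquad
d\sigma^{e}[F]=\frac{2\alpha^2}{Q^4}\frac{E'}{E}\,\ell_{\mu\nu}W^{\mu\nu}_{\gamma\gamma}[F].\tag{3}
$$

The electrons are unpolarized, $G$ is the Fermi constant, and $\ell_{\mu\nu}=k_\mu k'_\nu+k'_\mu k_\nu-g_{\mu\nu}\,k\cdot k'$. Up to a conventional sign, $\tilde\ell_{\mu\nu}=\epsilon_{\mu\nu\alpha\beta}k^\alpha k'^\beta$.

We introduce the symmetric bilinear form

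$$
\langle X,Y\rangle_F=\frac{G^2}{4\pi^2}\frac{E'}{E}\,\ell_{\mu\nu}\,{\rm Re}\,W^{\mu\nu}_{XY}[F]\tag{4}
$$

and the weighted electron cross section

$$
d\sigma^\gamma[F]\equiv\frac{G^2Q^4}{8\pi^2\alpha^2}\,d\sigma^e[F]=\langle j_\gamma,j_\gamma\rangle_F .\tag{5}
$$

The weight depends only on the detected electron.

### B. Average over neutrinos and antineutrinos

The tensor $\tilde\ell$ cancels in $\bar\sigma=(\sigma^\nu+\sigma^{\bar\nu})/2$. Consider now the reflection in the lepton plane. It leaves $k$, $k'$, $\ell_{\mu\nu}$, the unpolarized target and $F$ unchanged. An axial current transforms under it with an extra minus sign relative to a vector current. Hence $\langle V_Z,A_Z\rangle_F=-\langle V_Z,A_Z\rangle_F=0$, and

$$
d\bar\sigma[F]=\langle V_Z,V_Z\rangle_F+\langle A_Z,A_Z\rangle_F .\tag{6}
$$

### C. Charge symmetry and the proton–neutron difference

Take a target of isospin zero, such as $^2$H, $^{12}$C, $^{16}$O or $^{40}$Ca. The rotation $e^{i\pi T_2}$ leaves it invariant and maps each final state $f$ onto its mirror state $\tilde f$, with protons and neutrons interchanged. It reverses the sign of $V^3$ and $A^3$ and leaves $V^0$, $V^s$ and $A^s$ unchanged. Call these signs $\eta_X$, and put $\tilde F(f)=F(\tilde f)$. Changing the summation variable in Eq. (1) from $f$ to $\tilde f$ gives

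$$
\langle X,Y\rangle_{\tilde F}=\eta_X\eta_Y\,\langle X,Y\rangle_F .\tag{7}
$$

Let $D$ be mirror-odd, $\tilde D=-D$, the main example being $D=N_p-N_n$. By Eq. (7), only isovector–isoscalar products survive. Eqs. (2), (5) and (6) then give

$$
\begin{aligned}
d\sigma^\gamma[D]&=2\langle V^3,V^0\rangle_D,\\
d\bar\sigma[D]&=-4x(1-2x)\langle V^3,V^0\rangle_D-(1-2x)\langle V^3,V^s\rangle_D-\langle A^3,A^s\rangle_D .
\end{aligned}\tag{8}
$$

The only non-strange term in the second line is the one measured in the first. Therefore

$$
\boxed{\,dS\equiv d\bar\sigma[D]+\lambda\,d\sigma^\gamma[D]=-\langle A^3,A^s\rangle_D-(1-2x)\langle V^3,V^s\rangle_D\,},\qquad \lambda=2x(1-2x).\tag{9}
$$

Eq. (9) holds at each $k'$. It therefore holds after integrating over the unobserved neutrino, and over any flux shape common to $\nu$ and $\bar\nu$. We call the integrated quantity $S$.

No reaction mechanism was specified. Rescattering of any order, charge exchange, correlations, two-body currents, pion production and absorption, and hadronic de-excitation are all included. None of them can produce $S\neq0$ in the absence of strange currents. The isovector axial current, with its poorly known two-body part, appears only multiplied by $A^s$.

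The coefficient is also insensitive to the weak angle. Since $\lambda=\frac14[1-(1-4x)^2]$, it changes only from $0.2486$ to $0.2495$ between $x=0.231$ and $x=0.239$.

## III. RESCATTERING OF THE OUTGOING NUCLEON

Eq. (9) gives neither the separate spectra nor the value of $g_A^s$ that corresponds to a given $S$. For these we need the structure of the primary vertex. From now on $F$ depends only on species and kinetic energies.

### A. The first step and the cascade

We consider all models of the form

$$
W^{\mu\nu}[F]=\sum_{N=p,n}\int dn_N(z)\,K_N(z;F)\,w_N^{\mu\nu}.\tag{10}
$$

The variable $z$ collects the position, momentum and removal energy of the struck nucleon $N$. The measure $dn_N\ge0$ contains the spectral functions, Pauli blocking and energy conservation. The tensor $w_N$ is the spin-averaged nucleon tensor of the Appendix. Finally, $K_N(z;F)$ is the mean value of $F$ at the end of the event.

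We require only that $dn_N$ and $K_N$ be the same for $\gamma$ and $Z^0$ exchange at a given $q$, and that they be invariant under rotations about $\vec q$. The cascade may involve any cross sections and potentials, correlated partners, clusters and evaporation. Apart from its non-relativistic reduction and its RPA terms, the NC model of Ref. [1] has this form. So do generators with a factorized QE vertex, up to the choice of off-shell prescription.

Let $p_T$ be the momentum of the struck nucleon transverse to $\vec q$, and $M$ the nucleon mass. Define

$$
\tau=\frac{Q^2}{4M^2},\qquad \varepsilon=\frac{(E+E')^2-\vec q^{\,2}}{(E+E')^2+\vec q^{\,2}},\qquad u=\frac{p_T^2}{M^2(1+\tau)},\qquad h=\Big(\frac12+\varepsilon\Big)u .
$$

The Appendix shows that, after averaging over the azimuth about $\vec q$, the vertex depends on $z$ only through $u$. Integrating $K_N\,dn_N$ over all other variables defines a measure $d\mu_N[F]$ in $u$. For the probes $X=\gamma,\nu,\bar\nu$ we obtain

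$$
d\sigma^X[F]=\Gamma\sum_N\int d\mu_N[F]\,H_N^X(u),\qquad \Gamma=\frac{G^2Q^2E'}{4\pi^2E(1-\varepsilon)},\tag{11}
$$

$$
H(u)=(1+h)\big[\tau G_M^2+(1+\tau)G_{\rm ax}^2\big]+(\varepsilon+h)G_E^2\pm2\sqrt{(1-\varepsilon^2)(1+u)\tau(1+\tau)}\;G_MG_{\rm ax}.\tag{12}
$$

The upper sign is for neutrinos and the lower for antineutrinos. For the photon, $G_{E,M}$ are the Sachs form factors and $G_{\rm ax}=0$. For the $Z^0$ they are given in Eq. (A2).

All nuclear dynamics is contained in $\mu_N[F]$, which depends on $q$ but not on the probe or the beam energy. It is linear in $F$ and non-negative for $F\geq0$. We assume $0\le u\le\bar u$. In a Fermi gas, $\bar u$ is set by the largest Fermi momentum.

### B. Elimination of the cascade

Suppose that two electron measurements have the form $Y_j=\Gamma\sum_N\int d\mu_N[F]\,y_{jN}(u)$, $j=1,2$, with known functions $y_{jN}$. Choose $c_1$ and $c_2$ so that $c_1y_{1N}+c_2y_{2N}=H_N^\nu$ at $u_0=\bar u/2$, for both $N=p$ and $N=n$. Define

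$$
\eta=\max_{N}\ \max_{0\le u\le\bar u}\left|\frac{c_1y_{1N}(u)+c_2y_{2N}(u)}{H^\nu_N(u)}-1\right| .\tag{13}
$$

Then $|c_1y_{1N}+c_2y_{2N}-H_N^\nu|\le\eta H_N^\nu$ at every point. For $F\ge0$ we integrate this inequality against the non-negative measures $\mu_N[F]$ and find

$$
\big|\,c_1Y_1+c_2Y_2-d\sigma^\nu[F]\,\big|\le\eta\;d\sigma^\nu[F].\tag{14}
$$

The numbers $c_1$, $c_2$ and $\eta$ depend only on the lepton kinematics, the nucleon form factors and $\bar u$. They do not depend on the cascade or on the observable. The bound is attained by a measure concentrated at the maximum in Eq. (13).

After integration over $k'$, Eq. (14) holds with $\eta$ replaced by its cross-section-weighted mean. The same argument applies to antineutrinos, with their own $c_j$ and $\eta$.

## IV. RESULTS

Table I evaluates the closed formulas of this section at the QE peak, $q^0=Q^2/2M$. We use $M=0.94$ GeV, $x=0.231$ and $p_T\le0.28$ GeV. The vector form factors are those of Galster et al. [17]:

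$$
G_E^p=\frac{G_M^p}{2.793}=-\frac{G_M^n}{1.913}=G_D=\Big(1+\frac{Q^2}{0.71\,{\rm GeV}^2}\Big)^{-2},\qquad G_E^n=\frac{1.913\,\tau\,G_D}{1+5.6\tau}.
$$

The isovector axial form factor is $G_A=1.26\,f$, with $f=[1+Q^2/(1.049\,{\rm GeV})^2]^{-2}$.

**TABLE I.** Coefficients and cascade-independent bounds. The columns $c_1$, $c_2$, $\eta$ and $\eta_{LT}$ refer to neutrinos with zero strangeness. The quantities $\delta$, $\delta_\infty$ and $g_0$ are defined in Sect. IV C.

| $E$ (GeV) | $Q^2$ (GeV$^2$) | $\varepsilon$ | $c_1$ | $c_2$ | $\eta$ (%) | $\eta_{LT}$ (%) | $\delta$ (%) | $\delta_\infty$ (%) | $g_0$ |
|---|---|---|---|---|---|---|---|---|---|
| 0.5 | 0.1 | 0.79 | 0.56 | 0.87 | 1.6 | 20 | 1.1 | 10 | 0.15 |
| 0.5 | 0.2 | 0.58 | 0.69 | 1.08 | 2.1 | 4.4 | 2.1 | 20 | 0.11 |
| 0.5 | 0.4 | 0.16 | 0.84 | 1.45 | 1.7 | 3.8 | 3.2 | 39 | 0.06 |
| 1.0 | 0.1 | 0.95 | 0.45 | 0.72 | 0.7 | 21 | 0.3 | 2.4 | 0.17 |
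| 1.0 | 0.2 | 0.89 | 0.48 | 0.79 | 1.1 | 4.3 | 0.5 | 4.7 | 0.15 |
| 1.0 | 0.4 | 0.76 | 0.54 | 0.92 | 1.4 | 6.1 | 0.9 | 9.0 | 0.12 |

### A. Nucleon spectra for isoscalar nuclei

Charge symmetry gives $\mu_p[\tilde F]=\mu_n[F]$ and $\mu_n[\tilde F]=\mu_p[F]$. We may therefore take $Y_1=d\sigma^\gamma[F]$ and $Y_2=d\sigma^\gamma[\tilde F]$, for which

$$
y_{1p}=y_{2n}=H_p^\gamma,\qquad y_{1n}=y_{2p}=H_n^\gamma .
$$

Eq. (14) states that, with relative error at most $\eta$,

$$
\begin{aligned}
d\sigma^\nu[N_p]&\simeq c_1\,d\sigma^\gamma[N_p]+c_2\,d\sigma^\gamma[N_n],\\
d\sigma^\nu[N_n]&\simeq c_1\,d\sigma^\gamma[N_n]+c_2\,d\sigma^\gamma[N_p],
\end{aligned}
\qquad c_1\pm c_2=\frac{H^\nu_p\pm H^\nu_n}{H^\gamma_p\pm H^\gamma_n}\bigg|_{u_0}.\tag{15}
$$

The electron data are taken at the neutrino beam energy, and no response separation is needed. The bound applies to every energy bin. This includes the low-energy region dominated by secondaries, where the cascade of Ref. [1] was stopped at 30 MeV.

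As an example, take $E=1$ GeV and $Q^2=0.2$ GeV$^2$. In units of $G_D^2$,

$$
(H^\gamma_p,H^\gamma_n,H^\nu_p,H^\nu_n)=
\begin{cases}(1.414,\ 0.226,\ 0.862,\ 1.226), & u=u_0=0.042,\\ (1.330,\ 0.213,\ 0.821,\ 1.166), & u=0 .\end{cases}
$$

The first line gives $c_1=0.483$ and $c_2=0.790$. The largest mismatch occurs for the proton at $u=0$, where $c_1H_p^\gamma+c_2H_n^\gamma=0.811$ instead of $0.821$. Thus $\eta\simeq1.1\%$.

### B. Nucleon spectra for $N\neq Z$

For a nucleus such as $^{40}$Ar the mirror relation is not available. We use instead the longitudinal and transverse responses, defined by $d\sigma^\gamma[F]=\Gamma(R_T+\varepsilon R_L)$. They are obtained from two beam energies at the same $q$.

Put $m_N=\tau(G_M^N)^2$ and $e_N=(G_E^N)^2$, with electromagnetic form factors. By Eq. (12), $Y_1=\Gamma R_T$ and $Y_2=\Gamma R_L$ correspond to

$$
y_{1N}=m_N+\tfrac12(m_N+e_N)u,\qquad y_{2N}=e_N+(m_N+e_N)u .\tag{16}
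$$

The determinant of the system for $c_{1,2}$ is $(m_pe_n-m_ne_p)(1+3u_0/2)$. It does not vanish, because $|G_E^n/G_M^n|<|G_E^p/G_M^p|$ in this range of $Q^2$.

Eq. (14) thus applies with no symmetry assumption on the nucleus, so neutron excess and the Coulomb forces on the protons are included. The resulting bound is $\eta_{LT}$ in Table I. It is 4–6% at $Q^2=0.2$ and $0.4$ GeV$^2$, and deteriorates to about 20% at $0.1$ GeV$^2$.

### C. Proton–neutron differences and the strange axial charge

We return to isoscalar targets, where $\mu_n[D]=-\mu_p[D]$. Put $m_\pm=m_p\pm m_n$ and $e_\pm=e_p\pm e_n$, all four of which are positive. Let $\varepsilon_u=(\varepsilon+h)/(1+h)$, and write the strange axial form factor as $G_A^s=g_A^sf(Q^2)$, for an assumed shape $f>0$.

As in Ref. [1], we set the strange vector form factors to zero. Eq. (A3) shows how to restore them. Eqs. (11) and (A3) give

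$$
\begin{aligned}
d\sigma^\gamma[D]&=\Gamma\int d\mu_p[D]\,(1+h)(m_-+\varepsilon_ue_-),\\
dS&=-g_A^s\,f\,\Gamma\int d\mu_p[D]\,(1+h)(1+\tau)G_A .
\end{aligned}\tag{17}
$$

The axial and magnetic terms carry the same factor $1+h$. The ratio of the two integrands is therefore $-g_A^sf\kappa(u)$, with

$$
\kappa(u)=\frac{(1+\tau)G_A}{m_-+\varepsilon_ue_-}.\tag{18}
$$

Since $\varepsilon_u$ increases from $\varepsilon$ towards 1, $\kappa$ is monotonic. With $\bar\kappa=[\kappa(0)+\kappa(\bar u)]/2$ we have $|\kappa-\bar\kappa|\le\delta\,\bar\kappa$, where

$$
\delta=\frac{(\varepsilon_{\bar u}-\varepsilon)\,e_-}{2m_-+(\varepsilon+\varepsilon_{\bar u})\,e_-}\ \le\ \delta_\infty=\frac{(1-\varepsilon)\,e_-}{2m_-+(1+\varepsilon)\,e_-}.\tag{19}
$$

The value $\delta_\infty$ corresponds to $\bar u\to\infty$, with $\bar\kappa$ defined accordingly. It covers arbitrary high-momentum tails.

We define an estimator made only of measured yields and nucleon form factors:

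$$
\hat g_A^s=-\frac{\bar\sigma[D]+\lambda\,\sigma^\gamma[D]}{I},\qquad I=\int_{k'} f\,\bar\kappa\;d\sigma^\gamma[D].\tag{20}
$$

By Eq. (17),

$$
(\hat g_A^s-g_A^s)\,I=g_A^s\int_{k'}f\,\Gamma\int d\mu_p[D]\,(\kappa-\bar\kappa)(1+h)(m_-+\varepsilon_ue_-).
$$

Now use $|d\mu_p[D]|\le d\mu_p[\,|D|\,]$, $m_-\le m_+$ and $e_-\le e_+$. Since $|D|$ is mirror-even, the remaining integral over $u$ is the electron cross section for $|D|$. Hence

$$
\boxed{\,|\hat g_A^s-g_A^s|\le|g_A^s|\;\frac{1}{|I|}\int_{k'}f\,\bar\kappa\,\delta\;d\sigma^\gamma[\,|D|\,]\,}.\tag{21}
$$

The factor multiplying $|g_A^s|$ is measurable.

The bound simplifies if $\mu_p[D]\ge0$, that is, if a struck proton yields on average at least as many protons as neutrons in the energy window. Then $|D|$ may be replaced by $D$, and the relative error is at most a weighted mean of $\delta$. In Table I, $\delta$ lies between 0.3% and 3.2%. For any $\varepsilon\ge1/2$ one has $\delta\le\bar u/2$, because $\varepsilon_{\bar u}-\varepsilon\le(1-\varepsilon)(\frac12+\varepsilon)\bar u$.

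Let us compare this with an analysis that takes the proton–neutron difference from a cascade. At fixed kinematics and for $u\simeq0$, Eq. (17) gives

$$
d\bar\sigma[D]\propto g_A^s+g_0,\qquad g_0=\frac{\lambda}{f\kappa(0)} .
$$

If the cascade misjudges the surviving difference by a factor $1+\xi$, the extracted value is shifted by $-(g_A^s+g_0)\,\xi/(1+\xi)$. The offset $g_0$ is 0.06–0.17, larger than the lattice value of $|g_A^s|$. Such an analysis can find a strangeness signal when there is none. The error in Eq. (21) contains no offset and no cascade parameter.

### D. RPA correlations

Eq. (9) already includes RPA correlations. A medium factor common to all channels can be absorbed in $dn_N$, but channel-dependent factors require an extension of Eq. (10).

We multiply the isospin-$T$ parts of $G_M$ and $G_{\rm ax}$ by an arbitrary complex factor $r_T^S(z)$, and those of $G_E$ by $r_T^E(z)$. The squares in Eq. (12) become squared moduli. This is a covariant form of the renormalization of the leading transverse and charge terms in Ref. [1]. The coefficients $C_T$, $E_N$, $C_N$ and $D_N$ of that work correspond to $|r_1^S|^2$, $|r_0^S|^2$, $|r_1^E|^2$ and $|r_0^E|^2$.

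The proton–neutron difference is an isovector–isoscalar interference. It therefore involves two measures, $\mu^S$ and $\mu^E$, obtained by inserting ${\rm Re}(r_1^Sr_0^{S*})$ and ${\rm Re}(r_1^Er_0^{E*})$ in $\mu_p[D]$. These factors are missed if the RPA correction is shared equally between protons and neutrons, as in Ref. [1]. We find

$$
\begin{aligned}
R_T[D]&=m_-\!\int\!\Big(1+\frac u2\Big)d\mu^S+\frac{e_-}{2}\!\int\! u\,d\mu^E,\qquad
R_L[D]=m_-\!\int\! u\,d\mu^S+e_-\!\int\!(1+u)\,d\mu^E,\\
dS&=-g_A^sf\,\Gamma\,\frac{(1+\tau)G_A}{m_-}\,B,\qquad B=m_-\!\int\!(1+h)\,d\mu^S .
\end{aligned}\tag{22}
$$

Subtracting,

$$
B-R_T=\varepsilon\, m_-\int u\,d\mu^S-\frac{e_-}{2}\int u\,d\mu^E .
$$

If both measures are non-negative, then $m_-\int u\,d\mu^S\le\bar uR_T$ and $e_-\int u\,d\mu^E\le\bar uR_L$. It follows that

$$
R_T-\tfrac12\bar u\,R_L\ \le\ B\ \le\ (1+\varepsilon\bar u)\,R_T .\tag{23}
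$$

The coefficient of $g_A^s$ is thus bracketed by electron data, whatever the strength of the particle–hole force. For $R_L/R_T=e_-/m_-$ and the kinematics of Table I, the half-width of the bracket is 11–13% of $R_T$ at $Q^2=0.2$ GeV$^2$ and 5–7% at $0.4$ GeV$^2$.

### E. Corrections that are not eliminated

*Vertices beyond Eq. (10).* Two-body currents, pion production, spin-dependent distortions and other off-shell prescriptions are not covered by Eqs. (14), (21) and (23). By Eq. (9), they can rescale the strange signal but cannot displace its zero.

*Charge symmetry breaking.* To zeroth order in the strange currents, it adds

$$
\langle A^3,A^3\rangle_D+(1-2x)\langle V^3,V^3\rangle_D+2x\langle V^0,V^0\rangle_D
$$

to the right-hand side of Eq. (9). We have no bound on this term. As a rough estimate, a Coulomb shift of 3.5 MeV in $^{16}$O, on a spectrum that varies over 100 MeV, produces an asymmetry of about 2%. This mimics $|g_A^s|\sim0.02$, so it must be corrected for in a precision measurement.

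*Radiative corrections.* Our relations connect Born cross sections. The corrections to NC scattering can be comparable to the strange contribution [18].

*Experimental input.* The method needs $\nu$ and $\bar\nu$ samples with matched spectra, and electron data with both proton and neutron detection. A relative normalization error $\xi$ between the neutrino and electron yields shifts $\hat g_A^s$ by about $(g_A^s+g_0)\xi$.

## V. CONCLUSIONS

Ref. [1] showed that NC nucleon spectra and proton to neutron ratios depend on rescattering, and computed the effect with one cascade. We have shown that this dependence can be removed for all cascades at once.

For isoscalar nuclei, Eq. (9) fixes the non-strange proton–neutron difference with no nuclear model, given charge symmetry. For a single-nucleon vertex, Eq. (15) gives the separate spectra and Eq. (20) gives $g_A^s$, with relative errors bounded at the percent level in the kinematics of Table I. With separated electron responses, the method extends to $N\neq Z$ and to RPA-corrected vertices, with wider bounds. The remaining additive theoretical corrections to $g_A^s$ come from isospin breaking, radiative effects and the strange vector current, and no longer from strong rescattering.

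## APPENDIX: NC NUCLEON TENSOR

### 1. Impulse approximation

Let $P=p+q/2$, so that on shell $P\cdot q=0$ and $P^2=M^2(1+\tau)$. Put $s=\tau G_M^2+(1+\tau)G_{\rm ax}^2$. Terms proportional to $q^\mu$ or $q^\nu$ do not contribute for massless leptons. Dropping them, the standard nucleon tensor (see the appendix of Ref. [1]) is

$$
w^{\mu\nu}=-s\,g^{\mu\nu}+(s+G_E^2)\frac{P^\mu P^\nu}{P^2}+i\,\frac{G_MG_{\rm ax}}{M^2}\,\epsilon^{\mu\nu\alpha\beta}P_\alpha q_\beta .
$$

For a bound nucleon we define $P$ by the same two conditions and by its transverse part $\vec p_T$. This is our off-shell prescription.

We have $k\cdot k'=Q^2/2$ and $k\cdot P=k'\cdot P$. With $\zeta=2k\cdot P/(Q\sqrt{P^2})$, the contraction is

$$
\frac{(\ell_{\mu\nu}\pm i\tilde\ell_{\mu\nu})w^{\mu\nu}}{Q^2}=s\,\frac{\zeta^2+1}{2}+G_E^2\,\frac{\zeta^2-1}{2}\pm2\sqrt{\tau(1+\tau)}\,G_MG_{\rm ax}\,\zeta .\tag{A1}
$$

Boost along $\vec q$ to the frame where $q^0=0$. There

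$$
k,\,k'=\frac Q2\,(\cosh\psi,\ \sinh\psi,\ 0,\ \pm1),\qquad P=\sqrt{P^2}\,\big(\sqrt{1+u},\ \sqrt u\cos\phi,\ \sqrt u\sin\phi,\ 0\big),
$$

with $\cosh^2\psi=(E+E')^2/\vec q^{\,2}=(1+\varepsilon)/(1-\varepsilon)$. Thus $\zeta=\sqrt{1+u}\,\cosh\psi-\sqrt u\,\sinh\psi\cos\phi$. Averaging over $\phi$ gives

$$
(1-\varepsilon)\langle\zeta\rangle=\sqrt{(1-\varepsilon^2)(1+u)},\qquad (1-\varepsilon)\langle\zeta^2\rangle=1+\varepsilon+2h .
$$

The average of Eq. (A1) is therefore $H(u)/(1-\varepsilon)$, which proves Eqs. (11) and (12). The same single-nucleon responses appear in the relativistic Fermi gas [19].

### 2. Isospin decomposition

Write $G^{V,S}=G^p\mp G^n$ for the electromagnetic form factors. By Eq. (2), the $Z^0$ form factors of the proton and neutron are

$$
G^{Z;\,p,n}_{E,M}=\pm\tfrac12(1-2x)G^V_{E,M}-xG^S_{E,M}-\tfrac12G^s_{E,M},\qquad G_{\rm ax}^{p,n}=\tfrac12(\pm G_A-G_A^s).\tag{A2}
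$$

The proton-minus-neutron differences of their squares are $-\lambda G^VG^S-(1-2x)G^VG^s$ and $-G_AG_A^s$, respectively. With $\bar H=(H^\nu+H^{\bar\nu})/2$,

$$
\begin{aligned}
\bar H_p-\bar H_n+\lambda(H^\gamma_p-H^\gamma_n)=-(1+h)\Big[&(1+\tau)G_AG_A^s\\
&+(1-2x)\big(\tau G_M^VG_M^s+\varepsilon_uG_E^VG_E^s\big)\Big].
\end{aligned}\tag{A3}
$$

The right-hand side vanishes for every $u$ in the absence of strangeness, in agreement with Eq. (9).

## References

[1] J. Nieves, M. Valverde and M. J. Vicente Vacas, Phys. Rev. C **73**, 025504 (2006), hep-ph/0511204.

[2] G. T. Garvey, S. Krewald, E. Kolbe and K. Langanke, Phys. Lett. B **289**, 249 (1992); C. J. Horowitz et al., Phys. Rev. C **48**, 3078 (1993).

[3] J. Liang et al., Phys. Rev. D **98**, 074505 (2018). For the form factor, see A. Barone et al., arXiv:2605.06559.

[4] R. González-Jiménez et al., arXiv:2610.06022.

[5] R. Diurba, S. Dytman, M. King and Y. Liu, arXiv:2609.22662.

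[6] A. A. Aguilar-Arevalo et al. (MiniBooNE), Phys. Rev. D **82**, 092005 (2010); T. Golan et al., Phys. Rev. C **88**, 024612 (2013).

[7] S. Abe et al. (KamLAND), arXiv:2211.13911.

[8] A. Pais and S. B. Treiman, Phys. Rev. D **6**, 2700 (1972); E. A. Paschos and L. Wolfenstein, Phys. Rev. D **7**, 91 (1973).

[9] L. M. Sehgal, Phys. Lett. B **71**, 99 (1977); H. Kluttig, J. G. Morfín and W. Van Doninck, Phys. Lett. B **71**, 446 (1977).

[10] Reviewed in W. M. Alberico, S. M. Bilenky and C. Maieron, hep-ph/0102269, Sect. 11.

[11] W. M. Alberico et al., hep-ph/9610291.

[12] W. M. Alberico et al., hep-ph/9703415 and hep-ph/9712441; C. Praet et al., nucl-th/0603047.

[13] S. Jeschonnek, J. W. Van Orden and T. W. Donnelly, arXiv:2001.06537.

[14] O. Moreno, T. W. Donnelly, J. W. Van Orden and W. P. Ford, arXiv:1406.4494.

[15] J. E. Amaro, M. B. Barbaro, J. A. Caballero and T. W. Donnelly, nucl-th/0602053.

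[16] M. Khachatryan et al. (CLAS and e4ν), Nature **599**, 565 (2021).

[17] S. Galster et al., Nucl. Phys. B **32**, 221 (1971).

[18] Y. Chen, O. Tomalak and B.-S. Zou, arXiv:2607.15050.

[19] T. W. Donnelly et al., Nucl. Phys. A **541**, 525 (1992).
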